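\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=15cm,textheight=22cm,top=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\BN}{\mathbb{N}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Lfin}{\Lambda_{\mathrm{fin}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
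\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\pr}{pr}
\let\leq\leqslant
\let\geq\geqslant

\title{Density of Continuous Projective Clone Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an $\omega$-categorical model-complete core whose automorphism group has only finitely many open subgroups of finite index or, more generally, has a topologically finitely generated profinite quotient $G/G^\circ$. We show that every projective clone homomorphism of $\Pol(\Gamma)$ is a pointwise limit of continuous ones. Hence $\Gamma$ primitively positively interprets all finite structures, without parameters, if and only if its polymorphisms satisfy no non-trivial identities. This answers a question of Bodirsky, Pinsker, and Pongr\'acz for these structures, and neither of the two hypotheses on $\Gamma$ can be dropped. We also prove that all projective clone homomorphisms of a homogeneous structure in a finite relational language are uniformly continuous. No Ramsey property is assumed anywhere.
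\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Interpretations and identities}

For a relational structure $\Gamma$ in a finite language, the \emph{constraint satisfaction problem} $\CSP(\Gamma)$ is to decide whether a finite conjunction of atomic formulas has a solution in $\Gamma$. Hardness passes from one such problem to another along \emph{primitive positive} (pp) interpretations, whose formulas use only conjunction and existential quantification. In particular, $\CSP(\Gamma)$ is NP-hard when $\Gamma$ pp-interprets all finite structures~\cite{BJK}. For finite structures in which every element is named, Bulatov~\cite{Bulatov17} and Zhuk~\cite{Zhuk} proved that all other CSPs are in P.

When $\Gamma$ is finite, the interpretation condition can be read off from the polymorphism clone $\Pol(\Gamma)$. It holds precisely when there is a clone homomorphism from $\Pol(\Gamma)$ to the clone $\CP$ of projections on a two-element set. Such homomorphisms are called \emph{projective}. One exists if and only if every finite system of identities satisfied in $\Pol(\Gamma)$ is \emph{trivial}, that is, satisfied by projections.

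\subsection{The question for infinite templates}

For $\omega$-categorical $\Gamma$, Bodirsky and Pinsker~\cite{TopoBirk} obtained the same criterion with one change: the homomorphism has to be continuous for pointwise convergence. Continuity is not expressed by identities, and so Bodirsky, Pinsker, and Pongr\'acz~\cite[Question~1.3]{BPP} asked whether it is really needed.

\begin{quote}
\emph{If $\Pol(\Gamma)$ has a projective clone homomorphism, must it have a continuous one?}
\end{quote}

The question was repeated in \cite[Sec.~6.1]{BartoPinsker} and \cite[Question~7.2]{MP}. In terms of algebras, it asks whether a two-element projection algebra that can be obtained from arbitrary powers of $(D;\Pol(\Gamma))$ can be obtained from finite powers. The main case is that of \emph{model-complete cores}. Every $\omega$-categorical CSP has a template of this kind~\cite{Cores}, and the infinite-domain dichotomy conjecture is formulated for them~\cite[Conjecture~1.2]{BPP}.

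\subsection{Earlier answers}

The most general result so far allows parameters. Barto and Pinsker~\cite{BartoPinsker} proved that an $\omega$-categorical model-complete core either pp-interprets all finite structures \emph{with parameters} or has a pseudo-Siggers polymorphism. A projective homomorphism of $\Pol(\Gamma)$ therefore yields a continuous one on some stabiliser of $\Pol(\Gamma)$. Their theorem does not relate the new homomorphism to the given one, and does not extend it to the whole clone.

Parameters do make a difference, even for finite cores. For these, Barto, Bodor, Kozik, Mottet, and Pinsker~\cite{BBKMP} found an identity that characterises the failure of interpretability without parameters. Its arity depends on the order of the automorphism group.

For infinite structures, the known answers without parameters rest on canonical functions. A positive answer for clones of canonical functions is given in~\cite{BPP}. Recently, Karl and Pinsker~\cite{KP} proved that every projective homomorphism is uniformly continuous when $\Gamma$ is a first-order reduct of a homogeneous Ramsey structure in a finite relational language. Both the finite language and the Ramsey property are essential to their argument, and $\omega$-categorical structures need not have $\omega$-categorical Ramsey expansions at all~\cite{EHN,BHJN}. On the negative side, discontinuous projective homomorphisms exist~\cite{BPP}, and the analogous question for minion homomorphisms has a negative answer~\cite{BMOOPW}.

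\subsection{Our contribution}

We answer the question for model-complete cores under a mild condition on the group $G=\Aut(\Gamma)$. Say that $\Gamma$ has a \emph{finitely generated Galois group} if some finite subset of $G$ lies in no proper open subgroup of finite index. If $G^\circ$ denotes the intersection of the open subgroups of finite index, this says that the profinite group $G/G^\circ$ is topologically finitely generated.

\begin{thm}\label{thm:density}
Let $\Gamma$ be an $\omega$-categorical model-complete core with a finitely generated Galois group, and let $\xi\colon\Pol(\Gamma)\to\CP$ be a projective clone homomorphism. Then on every finite set of polymorphisms, $\xi$ agrees with a uniformly continuous projective clone homomorphism.
\end{thm}

The condition on $G$ can fail only if $G$ has infinitely many open subgroups of finite index. It therefore holds for all $G$-finite structures (see~\cite{MP} for this class). It also holds if $G$ is topologically finitely generated or has a dense conjugacy class. The last case includes the group of the generic bilinear pairing over $\BF_2$, which has ample generics but admits no $\omega$-categorical Ramsey expansion~\cite{BHJN}. The language of $\Gamma$ and its orbit growth are unrestricted.

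In a finite relational language, homogeneity alone gives automatic continuity.

\begin{thm}\label{thm:auto}
Let $\Gamma$ be a countable homogeneous structure in a finite relational language or, more generally, an $\omega$-categorical structure whose model-complete core is first-order interdefinable with such a structure. Then $\Pol(\Gamma)$ has only finitely many projective clone homomorphisms, and all of them are uniformly continuous.
\end{thm}

\begin{cor}\label{cor:main}
Let $\Gamma$ be as in Theorem~\ref{thm:density} or Theorem~\ref{thm:auto}, and let $D$ be its domain. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ pp-interprets all finite structures without parameters.
\item $\Pol(\Gamma)$ has a continuous projective clone homomorphism.
\item $\Pol(\Gamma)$ has a projective clone homomorphism.
\item The variety generated by $(D;\Pol(\Gamma))$ contains a two-element projection algebra.
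\item The pseudovariety generated by $(D;\Pol(\Gamma))$ contains a two-element projection algebra.
\end{enumerate}
\end{cor}

When the Galois group is trivial, one explicit system of identities draws the line. Let $s$ be a $6$-ary symbol. For $\mu=(\mu_1,\mu_2,\mu_3)\in\{x,y\}^3$ put
\[
L_\mu=s(\mu_1,\mu_2,\mu_1,\mu_3,\mu_2,\mu_3),\qquad R_\mu=s(\mu_2,\mu_1,\mu_3,\mu_1,\mu_3,\mu_2).
\]
Let $\Sigma$ consist of the six identities
\[
\alpha_\mu\, t_\mu(x,y)=\beta_\mu\, t_\mu\bigl(r(\gamma_1L_\mu,\gamma_2R_\mu),\; r(\gamma_3R_\mu,\gamma_4L_\mu)\bigr)\qquad(\mu\text{ non-constant}),
\]
where $r$ and the $t_\mu$ are binary symbols and $\alpha_\mu,\beta_\mu,\gamma_1,\dots,\gamma_4$ are unary symbols.

\begin{thm}\label{thm:sigma}
Let $\Gamma$ be an $\omega$-categorical model-complete core whose automorphism group has no proper open subgroup of finite index. Then exactly one of the following holds: $\Gamma$ pp-interprets all finite structures without parameters, or $\Pol(\Gamma)$ satisfies $\Sigma$.
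\end{thm}

Both hypotheses of Theorem~\ref{thm:density} are needed, even for the mere existence of a continuous projective homomorphism (Proposition~\ref{prop:sharp}). Theorem~\ref{thm:auto} and the theorem of~\cite{KP} are incomparable: we do not assume the Ramsey property, but we do not cover all first-order reducts. We leave open whether automatic continuity holds for every reduct of a homogeneous structure in a finite relational language. Corollary~\ref{cor:finite} reduces this to a finiteness statement.

The proofs rest on a description of projective homomorphisms that is valid for \emph{all} $\omega$-categorical model-complete cores. A \emph{local homomorphism} is essentially a continuous projective homomorphism of a stabiliser. We show that every projective homomorphism is an ultralimit of local homomorphisms with finite $G$-orbits (Theorem~\ref{thm:limit}). Suppose that $\xi$ separates two operations that no local homomorphism separates. We then build a map $\Phi\colon D^2\to D^2$ which $\xi$ regards as the swap $(x,y)\mapsto(y,x)$, but whose iterates drive any two tuples into a common orbit. The limit $t$ of the iterates satisfies $t\circ\Phi=t$ modulo $G$, and no projection is invariant under the swap.

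To construct $\Phi$ we study minimal graphs containing a triangle and the maps from powers of $K_3$ into them. This approach is due to Bulatov~\cite{Bulatov05}, was applied to identities by Siggers~\cite{Siggers}, and was carried over to oligomorphic groups in~\cite{BartoPinsker}. We need more than the pseudoloop lemma of~\cite{BartoPinsker} provides, and give a self-contained argument in which maximal independent subalgebras replace the quotient by diamonds.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} introduces local homomorphisms, and Section~\ref{sec:contract} contains the combinatorial part of the proof. Section~\ref{sec:limit} describes all projective homomorphisms as ultralimits. Theorems~\ref{thm:density} and~\ref{thm:sigma} are proved in Section~\ref{sec:parameters}, and Theorem~\ref{thm:auto} and Corollary~\ref{cor:main} in Section~\ref{sec:auto}. Section~\ref{sec:sharp} gives the examples.

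\section{Preliminaries}\label{sec:prelim}

\emph{Groups and cores.}
Structures are relational and at most countable; finite structures count as $\omega$-categorical. Let $\Gamma$ be $\omega$-categorical with domain $D$ and automorphism group $G$. We write $\Gbar$ for the closure of $G$ in $D^D$, and $G_F$ for the pointwise stabiliser of a finite set $F$. For tuples, $a\equiv b$ means that $a$ and $b$ lie in the same $G$-orbit. For maps $f,g\colon X\to D$, we write $f\approx g$ if $f|_Y\equiv g|_Y$ for every finite $Y\subseteq X$. We fix finite sets $F_1\subseteq F_2\subseteq\cdots$ with union $D$.

The structure $\Gamma$ is a \emph{model-complete core} if its endomorphism monoid is $\Gbar$. Every $\omega$-categorical structure is homomorphically equivalent to an $\omega$-categorical model-complete core, which is unique up to isomorphism~\cite{Cores}.

\begin{fct}[{\cite[Lemmas~3 and~4]{Canonical}; see also \cite[Sec.~3]{KP}}]\label{fct:compact}
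Let $X$ be countable.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every sequence of maps $f_n\colon X\to D$ there are $\alpha_n\in G$ such that a subsequence of $(\alpha_nf_n)$ converges pointwise.
\item If $f\approx g$, then $ef=e'g$ for some $e,e'\in\Gbar$.
\end{enumerate}
\end{fct}

We call a limit as in (a) a \emph{limit modulo $G$}. If the $f_n$ are polymorphisms, then so is the limit. Taking a disjoint union for $X$, we may apply (a) to pairs of maps with a common $\alpha_n$.

\emph{Projective homomorphisms.}
We identify the projection $\pi_i^k\in\CP$ with its index $i\in[k]=\{1,\dots,k\}$. A projective homomorphism of a clone $\CC$ is then a map $\xi$ that assigns an element of $[k]$ to each $f\in\CC^{(k)}$ and satisfies
\[
\xi(\pi_i^k)=i,\qquad \xi\bigl(f(g_1,\dots,g_k)\bigr)=\xi\bigl(g_{\xi(f)}\bigr).
\]
Composing with unary operations, from the inside or the outside, does not change the value of $\xi$. By Fact~\ref{fct:compact}(b), $f\approx g$ implies $\xi(f)=\xi(g)$. We call $\xi$ \emph{uniformly continuous} if for each $k$ its value on $k$-ary operations depends only on their restriction to a fixed finite set. A \emph{minor} of $f$ is a composition of $f$ with projections.

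\begin{fct}[\cite{TopoBirk}]\label{fct:birk}
An $\omega$-categorical structure pp-interprets all finite structures if and only if its polymorphism clone has a continuous projective homomorphism.
\end{fct}

\emph{Standing assumption.}
In Sections~\ref{sec:local}--\ref{sec:parameters}, $\Gamma$ is an $\omega$-categorical model-complete core and $\CC=\Pol(\Gamma)$. The \emph{diagonal} $\hat f(x)=f(x,\dots,x)$ of any $f\in\CC$ then lies in $\Gbar$. For finite $F\subseteq D$, the \emph{stabiliser} $\CC_F$ is the clone of those $f$ whose diagonal fixes $F$ pointwise. Every $f\in\CC$ can be \emph{normalised on $F$}, that is, replaced by some $\alpha f\in\CC_F$ with $\alpha\in G$.

A \emph{subalgebra} is a subset of some $D^n$ that is preserved by $\CC$. Subalgebras are unions of orbits, so each $D^n$ has only finitely many, and they are closed under pp-definitions. The subalgebra generated by tuples $a,b$ is $\gen{a,b}=\{f(a,b)\mid f\in\CC^{(2)}\}$. \emph{Every orbit is a subalgebra}, because $f(\alpha_1x,\dots,\alpha_kx)\in\Gbar$ for all $f\in\CC^{(k)}$ and $\alpha_i\in G$.

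\section{Local Homomorphisms}\label{sec:local}

We first extend the continuous projective homomorphisms of all stabilisers to the whole clone, so that they can be compared with each other.

\begin{definition}
A \emph{local homomorphism} is a map $\eta$ that assigns an element of $[k]$ to each $f\in\CC^{(k)}$, and for which there is a non-empty finite $F\subseteq D$, called a \emph{support}, such that
\begin{enumerate}[label=(L\arabic*)]
\item $\eta(f)=\eta(g)$ whenever $f|_{F^k}\equiv g|_{F^k}$;
\item $\eta(\pi_i^k)=i$, and $\eta(f(g_1,\dots,g_k))=\eta(g_{\eta(f)})$ for all $f\in\CC$ and $g_1,\dots,g_k\in\CC_F$.
\end{enumerate}
We write $\Lambda$ for the set of all local homomorphisms and $\Lambda_F$ for those with support $F$.
\end{definition}

Any finite superset of a support is a support. By (L2), local homomorphisms preserve minors, and so they are determined by their values on binary operations. By (L1), each $\Lambda_F$ is therefore finite. For arbitrary compositions we have the following rule.

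\begin{lemma}\label{lem:comp}
If $\eta\in\Lambda$ and $f,g_1,\dots,g_k\in\CC$, then $\eta(f(g_1,\dots,g_k))=\eta(g_i)$, where $i=\eta\bigl(f(\hat g_1x_1,\dots,\hat g_kx_k)\bigr)$.
\end{lemma}

\begin{proof}
Let $\alpha_j\in G$ agree with $\hat g_j$ on a support $F$, and put $f'=f(\alpha_1x_1,\dots,\alpha_kx_k)$. Then $\eta(f')=i$ by (L1). Now apply (L2) to $f(g_1,\dots,g_k)=f'(\alpha_1^{-1}g_1,\dots,\alpha_k^{-1}g_k)$.
\end{proof}

For $e\in\Gbar$ and $\eta\in\Lambda_F$ define
\[
(e\eta)(f)=\eta\bigl(f(ex_1,\dots,ex_k)\bigr).
\]
By Lemma~\ref{lem:comp}, this is a local homomorphism with support $e(F)$. By (L1), it depends only on $e|_F$. Thus $G$ acts on $\Lambda$ with open stabilisers. Let $\Lfin$ be the union of the finite orbits of this action, and $\Lambda_\infty=\Lambda\setminus\Lfin$.

Distinct local homomorphisms are completely independent.

\begin{lemma}\label{lem:indep}
For every map $\varphi\colon\Lambda\to[k]$ there is $f\in\CC^{(k)}$ with $\eta(f)=\varphi(\eta)$ for all $\eta\in\Lambda$.
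\end{lemma}

\begin{proof}
Fix $F$, and consider the sets $\{\eta\in\Lambda_F\mid\eta(f)=1\}$ for binary $f\in\CC_F$. They are closed under complements, using $f(y,x)$, and under intersections, using $f(g(x,y),y)$. They separate the points of $\Lambda_F$, since normalising an operation does not change its values. Hence every subset of the finite set $\Lambda_F$ occurs. Choose $f_i$ corresponding to $\varphi^{-1}(i)\cap\Lambda_F$. Then
\[
f_1(x_1,f_2(x_2,\dots,f_{k-1}(x_{k-1},x_k)\dots))
\]
has the required values on $\Lambda_F$. Do this for $F=F_1,F_2,\dots$ and take a limit modulo $G$. By (L1), the limit has the required values on all of $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:separate}
There are $e,e'\in\Gbar$ with $e\Lambda_\infty\cap e'\Lambda_\infty=\emptyset$.
\end{lemma}

\begin{proof}
By Neumann's lemma~\cite{Neumann}, in a group action without finite orbits every finite set is disjoint from one of its translates. Choose $\alpha_n\in G$ that moves $\Lambda_\infty\cap\Lambda_{F_n}$ off itself. Take $\sigma_n\in G$ such that $(\sigma_n,\sigma_n\alpha_n)$ converges along a subsequence, say to $(e,e')$. For $\eta,\eta'\in\Lambda_\infty$ and large $n$ in the subsequence, we have $e\eta=\sigma_n\eta\neq\sigma_n\alpha_n\eta'=e'\eta'$.
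\end{proof}

\section{Contractible Pairs}\label{sec:contract}

In this section we show that two operations which look alike to all local homomorphisms can be used to shrink subalgebras, uniformly for all tuples.

\begin{definition}
Operations $u,w\in\CC^{(2)}$ are \emph{twins} if $\eta(u)=\eta(w)$ for all $\eta\in\Lambda$. A pair $(a,b)$ of $n$-tuples is \emph{contractible} if either $a\equiv b$, or
\[
\gen{u(a,b),w(a,b)}\subsetneq\gen{a,b}\quad\text{for all twins }u,w.
\]
It is \emph{hereditarily contractible} if $(\pr a,\pr b)$ is contractible for every map $\pr$ of the form $(x_1,\dots,x_n)\mapsto(x_{i_1},\dots,x_{i_l})$.
\end{definition}

If $u,w$ are twins, then so are $u(\alpha x,\alpha y)$ and $w(\alpha x,\alpha y)$ for every $\alpha\in G$. Hence both notions depend only on the orbit of the pair $(a,b)$.

We regard a symmetric subalgebra $E\subseteq D^n\times D^n$ as a graph. A \emph{triangle} is a triple $(a_1,a_2,a_3)$ with $(a_i,a_j)\in E$ for all $i\neq j$.

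\begin{prop}\label{prop:edge}
Let $E\subseteq D^n\times D^n$ be a symmetric subalgebra that contains a triangle. Then there are an edge $(a,b)\in E$ and $\alpha,\beta\in G$ such that $(\alpha a,\beta b)$ is hereditarily contractible.
\end{prop}

If some edge lies within an orbit, there is nothing to prove, so assume that none does. We may also assume that $E$ is minimal among the symmetric subalgebras containing a triangle. Let $A$ be the subalgebra of all vertices incident with an edge. Minimality has two consequences.
\begin{enumerate}[label=(M\arabic*)]
\item Every edge lies in a triangle.
\item No proper subalgebra of $A$ contains a triangle.
\end{enumerate}
A subalgebra of $A$ is \emph{independent} if it contains no edge. The orbits in $A$ are independent, so maximal independent subalgebras are non-empty. For $S\subseteq A$, let $N(S)$ be the set of neighbours of elements of $S$. It is a subalgebra whenever $S$ is.

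Let $K=\{1,2,3\}$. A \emph{cube} is a graph homomorphism $\iota\colon K^Y\to(A,E)$, where $Y$ is a non-empty finite set and two vectors are adjacent if they differ in every coordinate. A \emph{face} of $K^Y$ is a set of the form $\{v\mid v_z=c_z\text{ for all }z\in Z\}$. We call the elements of $Z\subseteq Y$ its \emph{fixed coordinates} and $|Z|$ its \emph{codimension}. Constant vectors are written $\bar1,\bar2,\bar3$.

\begin{lemma}\label{lem:face}
Let $I$ be a maximal independent subalgebra and $\iota$ a cube. Then $\iota^{-1}(I)$ is either empty or a face of codimension between $1$ and $q$, where $q$ is the number of orbits in $A$.
\end{lemma}

\begin{proof}
\emph{A closure property.}
Let $I^+$ be the set of all $a$ that lie in a triangle $(a,c,d)$ with $c,d\in N(I)$. This is a subalgebra, and it contains $I$ by (M1). Suppose that $I^+$ contains an edge. By (M1), $N(I^+)$ contains a triangle, so $N(I^+)=A$ by (M2). In particular, some $a\in I^+$ is adjacent to an element of $I$. The triangle witnessing $a\in I^+$ then lies in $N(I)$. Hence $N(I)=A\supseteq I$, contradicting the independence of $I$. So $I^+$ is independent, and $I^+=I$ by maximality.

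\emph{The preimage is a face.}
Let $X=\iota^{-1}(I)$ be non-empty. We claim that if $v,v'\in X$, and $v''$ agrees with them wherever they agree with each other, then $v''\in X$. For each coordinate $y$, list the two elements of $K\setminus\{v''_y\}$ as $c_y,d_y$ in such a way that $c_y\neq v_y$ and $d_y\neq v'_y$. If $v_y=v'_y=v''_y$, both orders have this property, and if $v_y\neq v'_y$, at least one does. Then $(v'',c,d)$ is a triangle, $c$ is adjacent to $v$, and $d$ is adjacent to $v'$. Thus $\iota(v'')\in I^+=I$, which proves the claim.

Let $Z$ be the set of coordinates on which $X$ is constant. For $v\in X$ and $y\notin Z$, some $v'\in X$ differs from $v$ at $y$. By the claim, we can change $v_y$ arbitrarily without leaving $X$. So $X$ is a face with fixed coordinates $Z$. As $X$ contains no edge, $Z\neq\emptyset$.

\emph{The bound.}
Permuting the values in each coordinate, we may assume $\bar1\in X$. For $z\in Z$, let $v^z$ have entry $2$ at $z$ and $1$ elsewhere. Suppose $|Z|>q$. Then $\iota(v^z)\equiv\iota(v^{z'})$ for some distinct $z,z'\in Z$. Let $w$ have entry $1$ at $z$ and $2$ elsewhere. Since $(v^z,w,\bar3)$ is a triangle, (M2) gives a ternary $g\in\CC$ with $g(\iota v^z,\iota w,\iota\bar3)\in I$.

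The map $\kappa(v,v',v'')=g(\iota v,\iota v',\iota v'')$ is a cube, so $\kappa^{-1}(I)$ is a face. It contains $(v^z,w,\bar3)$ and $(\bar1,\bar1,\bar1)$. The vector $(v^z,v^{z'},v^z)$ has entry $1$ wherever $(v^z,w,\bar3)$ does, so it lies in this face too. Its image under $\kappa$ lies in the orbit of $\iota(v^z)$, because orbits are subalgebras. Hence $\iota(v^z)\in I$, which is false.
\end{proof}

The \emph{pattern} of $c\in A$ is the set of maximal independent subalgebras that contain $c$. Note that $\gen{c,c'}$ contains an edge if and only if the patterns of $c$ and $c'$ are disjoint.

\begin{lemma}\label{lem:pattern}
There are an edge $(a_0,b_0)\in E$ and a finite set $F$ such that, for $f\in\CC^{(2)}$, the pattern of $f(a_0,b_0)$ depends only on the values $\eta(f)$ for $\eta\in\Lambda_F$.
\end{lemma}

\begin{proof}
The \emph{weight} of a cube is the sum of the codimensions of the preimages of all maximal independent subalgebras, where empty preimages count as $0$. Weights are bounded by Lemma~\ref{lem:face}. Fix a cube $\iota\colon K^m\to A$ of maximal weight, and let $F$ be the set of all entries of tuples in its image.

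\emph{Refinements.}
Let $\kappa\colon K^Y\to A$ be a cube and $\sigma\colon Y\to[m]$ a map such that $\kappa(v\circ\sigma)\equiv\iota(v)$ for all $v\in K^m$. Suppose that $\iota^{-1}(I)$ is non-empty, with fixed coordinates $Z$ and values $c_z$. It is the preimage of $\kappa^{-1}(I)$ under $v\mapsto v\circ\sigma$. So $\kappa^{-1}(I)$ is a face, $\sigma$ maps its fixed coordinates onto $Z$, and its value at a fixed coordinate $y$ is $c_{\sigma(y)}$. In particular, the codimension does not drop. By maximality of the weight:
\begin{itemize}
\item $\kappa^{-1}(I)$ has exactly one fixed coordinate above each $z\in Z$;
\item if $\iota^{-1}(I')$ is empty for a maximal independent subalgebra $I'$, then so is $\kappa^{-1}(I')$.
\end{itemize}

For $f\in\CC^{(k)}$, this applies to the cube $\iota_f(v^1,\dots,v^k)=f(\iota v^1,\dots,\iota v^k)$ with $Y=[k]\times[m]$, since $\hat f\in\Gbar$. So for $I$ and $Z$ as above there are unique indices $\eta_z(f)\in[k]$, for $z\in Z$, such that
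\begin{equation}\label{eq:eta}
f(\iota v^1,\dots,\iota v^k)\in I\iff v^{\eta_z(f)}_z=c_z\text{ for all }z\in Z.
\end{equation}

\emph{Each $\eta_z$ belongs to $\Lambda_F$.}
Condition (L1) holds because $I$ is a union of orbits, and clearly $\eta_z(\pi^k_i)=i$. Let $f\in\CC^{(k)}$ and $g_1,\dots,g_k\in\CC_F^{(l)}$. Consider the cube with $Y=[k]\times[l]\times[m]$ given by
\[
\kappa\bigl((v^{ij})_{i,j}\bigr)=f\bigl(g_1(\iota v^{11},\dots,\iota v^{1l}),\dots,g_k(\iota v^{k1},\dots,\iota v^{kl})\bigr).
\]
Let $(i_0,j_0,z)$ be the unique fixed coordinate of $\kappa^{-1}(I)$ above $z$. We compute it in three ways.
\begin{itemize}
\item Setting $v^{ij}=v^i$ turns $\kappa$ into $\iota_f$, because $g_i\in\CC_F$. Hence $i_0=\eta_z(f)$.
\item Setting $v^{ij}=v^j$ turns $\kappa$ into $\iota_{f(g_1,\dots,g_k)}$. Hence $j_0=\eta_z(f(g_1,\dots,g_k))$.
\item Since $I$ is a subalgebra, $\kappa^{-1}(I)$ contains the face on which all $k$ inner values lie in $I$. By \eqref{eq:eta}, the fixed coordinates of that face are the triples $(i,\eta_{z'}(g_i),z')$ with $i\in[k]$ and $z'\in Z$. So $(i_0,j_0,z)$ is one of these, and $j_0=\eta_z(g_{i_0})$.
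\end{itemize}
Together these give (L2).

Finally, put $a_0=\iota(\bar1)$ and $b_0=\iota(\bar2)$. For binary $f$, we have $f(a_0,b_0)\in I$ if and only if $\iota^{-1}(I)\neq\emptyset$ and $\eta_z(f)=c_z$ for all $z\in Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
Take $(a_0,b_0)$ and $F$ from Lemma~\ref{lem:pattern}. Let $P$ be a minimal subalgebra of $\gen{a_0,b_0}$ that contains an edge, and let $(a,b)$ be an edge in $P$. Then $P=\gen{a,b}$. Write $a=f(a_0,b_0)$ and $b=g(a_0,b_0)$, and choose $\alpha,\beta\in G$ with $\alpha f,\beta g\in\CC_F$. Put $a'=\alpha a$ and $b'=\beta b$, so that $P=\gen{a',b'}$. For binary $h$ we have $h(a',b')=h(\alpha f,\beta g)(a_0,b_0)$. By (L2), the pattern of $h(a',b')$ therefore depends only on the values $\eta(h)$ for $\eta\in\Lambda_F$.

Let $u,w$ be twins, and put $c=u(a',b')$ and $Q=\gen{u(a',b'),w(a',b')}\subseteq P$. Normalising $u$ and $w$ on $F$ does not change $Q$, so assume $u,w\in\CC_F$. Every element of $Q$ has the form $h(u,w)(a',b')$, and $\eta(h(u,w))=\eta(u)$ for all $\eta\in\Lambda_F$. So all elements of $Q$ have the same pattern as $c$.

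Write $c=h_0(a,b)$ and put $\bar c=h_0(b,a)\in P$. Then $c$ and $\bar c$ are adjacent, so their patterns are disjoint. Hence $\gen{c',\bar c}$ contains an edge for every $c'\in Q$. By minimality of $P$,
\[
\gen{c',\bar c}=P\qquad\text{for all }c'\in Q.
\]
Now let $\pr$ select a subtuple, and suppose that $\pr Q=\pr P$. Then $\pr c'=\pr\bar c$ for some $c'\in Q$. So $\pr P$ is generated by a single tuple and is an orbit, which gives $\pr a'\equiv\pr b'$. Since
\[
\pr P=\gen{\pr a',\pr b'}\quad\text{and}\quad\pr Q=\gen{u(\pr a',\pr b'),w(\pr a',\pr b')},
\]
the pair $(a',b')$ is hereditarily contractible.
\end{proof}

We apply the proposition to the graph underlying the Siggers identity.

\begin{prop}\label{prop:global}
There are $s\in\CC^{(6)}$ and $e_1,e_2\in\Gbar$ such that the operations
\[
f(x,y,z)=e_1s(x,y,x,z,y,z),\qquad g(x,y,z)=e_2s(y,x,z,x,z,y)
\]
have the following property: for all tuples $a,b,c$ of equal length, the pair $(f(a,b,c),g(a,b,c))$ is contractible.
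\end{prop}

\begin{proof}
View the restrictions of ternary operations to $F_n^3$ as tuples. The pairs
\[
\bigl(s(x,y,x,z,y,z)|_{F_n^3},\ s(y,x,z,x,z,y)|_{F_n^3}\bigr),\qquad s\in\CC^{(6)},
\]
form the subalgebra generated by the six ordered pairs of different projections. It is symmetric and contains a triangle. Proposition~\ref{prop:edge} gives $s_n\in\CC^{(6)}$ and $\alpha_n,\beta_n\in G$ such that $\alpha_ns_n(x,y,x,z,y,z)$ and $\beta_ns_n(y,x,z,x,z,y)$ have the required property for tuples over $F_n$.

We may replace $(s_n,\alpha_n,\beta_n)$ by $(\sigma s_n,\tau\alpha_n\sigma^{-1},\tau\beta_n\sigma^{-1})$ for any $\sigma,\tau\in G$. By two applications of Fact~\ref{fct:compact}(a), we may thus assume that $s_n$, $\alpha_n$, $\beta_n$ converge along a subsequence. Their limits $s,e_1,e_2$ are as required.
\end{proof}

\begin{Rem}
If $\Lambda=\emptyset$, then the two binary projections are twins, and a pair $(a,b)$ is contractible only if $a\equiv b$. In that case $s$ is a pseudo-Siggers operation. Proposition~\ref{prop:global} thus extends the main theorem of~\cite{BartoPinsker} to clones that do have local homomorphisms.
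\end{Rem}

\section{Every Projective Homomorphism is a Limit of Local Ones}\label{sec:limit}

Fix $f$ and $g$ as in Proposition~\ref{prop:global}. For $\mu\in\{x,y\}^3$, let $f_\mu=f(\mu_1,\mu_2,\mu_3)$ and $g_\mu=g(\mu_1,\mu_2,\mu_3)$ be the corresponding binary minors.

\begin{lemma}\label{lem:iterate}
Let $u,w$ be twins and $\mu\in\{x,y\}^3$. Put $p=u(f_\mu,g_\mu)$ and $p'=w(f_\mu,g_\mu)$. Then there is $t\in\CC^{(2)}$ with $t\approx t(p,p')$.
\end{lemma}

\begin{proof}
For tuples $a,b\in D^n$ put $\Phi(a,b)=(p(a,b),p'(a,b))$. The pair $(f_\mu(a,b),g_\mu(a,b))$ is contractible and lies in $\gen{a,b}$. Therefore the subalgebra generated by $\Phi(a,b)$ is either a single orbit or a proper subalgebra of $\gen{a,b}$. As $D^n$ has finitely many subalgebras, both components of $\Phi^j(a,b)$ lie in one orbit for some $j$. They stay in this orbit for all larger $j$, since it is a subalgebra.

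Define $t_0(x,y)=x$ and $t_{j+1}=t_j(p,p')$, so that $t_j(a,b)$ is the first component of $\Phi^j(a,b)$. Let $t$ be a limit of $(t_j)$ modulo $G$. For any $a,b$, the orbit of $t_j(a,b)$ is eventually constant, so $t(a,b)\equiv t_j(a,b)$ for all large $j$. The same holds for the pair $\Phi(a,b)$. For large $j$ we obtain
\[
t(\Phi(a,b))\equiv t_j(\Phi(a,b))=t_{j+1}(a,b)\equiv t(a,b).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:twins}
Every projective homomorphism $\xi$ of $\CC$ takes the same value on twins.
\end{cor}

\begin{proof}
Suppose that $u,w$ are twins with $\xi(u)\neq\xi(w)$. The form of $f$ and $g$ gives $\xi(f)\neq\xi(g)$. So we can choose $\mu$ such that $\xi(p)=2$ and $\xi(p')=1$ in Lemma~\ref{lem:iterate}. Then $\xi(t(p,p'))\neq\xi(t)$, although $t(p,p')\approx t$.
\end{proof}

\begin{thm}\label{thm:limit}
Let $\Gamma$ be any $\omega$-categorical model-complete core and $\xi$ a projective homomorphism of $\CC=\Pol(\Gamma)$. There is a $G$-invariant ultrafilter $\CU$ on $\Lambda$ such that $\Lfin\in\CU$ and
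\begin{equation}\label{eq:limit}
\{\eta\in\Lambda\mid\eta(h)=\xi(h)\}\in\CU\qquad\text{for all }h\in\CC.
\end{equation}
\end{thm}

\begin{proof}
For binary $h$ put $X_h=\{\eta\in\Lambda\mid\eta(h)=1\}$. By Lemma~\ref{lem:indep}, every subset of $\Lambda$ has this form. By Corollary~\ref{cor:twins}, $\xi(h)$ depends only on $X_h$. Let $\CU=\{X_h\mid\xi(h)=1\}$.

For $h\in\CC^{(k)}$, the minor with $x$ in position $i$ and $y$ elsewhere shows that $\{\eta\mid\eta(h)=i\}$ belongs to $\CU$ if and only if $\xi(h)=i$. This gives \eqref{eq:limit}. Combined with Lemma~\ref{lem:indep} for $k=3$, it also shows that whenever $\Lambda$ is split into three possibly empty parts, exactly one part is in $\CU$. Such a family is an ultrafilter~\cite{GalvinHorn}. Indeed, the splittings $(\Lambda,\emptyset,\emptyset)$ and $(X,X^c,\emptyset)$ show that $\emptyset\notin\CU$ and that exactly one of $X,X^c$ is in $\CU$. Upward closure follows from $(X,Y\setminus X,Y^c)$ for $X\subseteq Y$, and closure under intersections from $(X\cap Y,X\setminus Y,X^c)$.

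Let $e\in\Gbar$. The preimage of $X_h$ under $\eta\mapsto e\eta$ is $X_{h(ex,ey)}$, and $\xi(h(ex,ey))=\xi(h)$. Hence $X\in\CU$ implies $eX\in\CU$. In particular, $\CU$ is $G$-invariant. If $\Lambda_\infty$ were in $\CU$, then so would be the two disjoint sets of Lemma~\ref{lem:separate}. Therefore $\Lfin\in\CU$.
\end{proof}

\section{Removing the Parameters}\label{sec:parameters}

We now determine when a local homomorphism respects all compositions. Say that $\eta\in\Lambda$ \emph{ignores} $\gamma\in G$ if
\[
\eta\bigl(h(x_1,\dots,\gamma x_i,\dots,x_k)\bigr)=\eta(h)\qquad\text{for all }k,\ h\in\CC^{(k)},\ i\in[k].
\]
Let $H_\eta$ be the set of elements that $\eta$ ignores.

\begin{lemma}\label{lem:ignore}
If $\eta$ is fixed by $G$, then $H_\eta$ is an open normal subgroup of finite index. If $H_\eta=G$, then $\eta$ is a uniformly continuous projective homomorphism of $\CC$.
\end{lemma}

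\begin{proof}
Clearly $H_\eta$ is a subgroup, and by (L1) it contains $G_F$ for a support $F$. Let $\gamma\in H_\eta$ and $\alpha\in G$. Using in turn that $\alpha\eta=\eta$, that $\eta$ ignores $\gamma$, and that $\alpha\eta=\eta$, we get
\begin{align*}
\eta\bigl(h(\alpha\gamma\alpha^{-1}x_1,x_2,\dots,x_k)\bigr)&=\eta\bigl(h(\alpha\gamma x_1,\alpha x_2,\dots,\alpha x_k)\bigr)\\
&=\eta\bigl(h(\alpha x_1,\dots,\alpha x_k)\bigr)=\eta(h).
\end{align*}
The same holds in the other positions, so $H_\eta$ is normal. Its cosets are therefore unions of double cosets of $G_F$. There are finitely many of those, since $G$ has finitely many orbits on tuples of length $2|F|$.

If $H_\eta=G$, then the index $i$ in Lemma~\ref{lem:comp} is always $\eta(f)$, because each $\hat g_j$ agrees with an automorphism on $F$. So $\eta$ is a clone homomorphism, and it is uniformly continuous by (L1).
\end{proof}

\begin{lemma}\label{lem:witness}
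Let $\xi$ and $\CU$ be as in Theorem~\ref{thm:limit}, and let $\gamma\in G$. The set $Y$ of all $G$-fixed $\eta\in\Lambda$ that do not ignore $\gamma$ is not in $\CU$.
\end{lemma}

\begin{proof}
For a $4$-ary operation $h(x',y',x,y)$ put
\[
h^1=h(x,y,x,y),\qquad h^\gamma=h(\gamma x,\gamma y,x,y).
\]
Call $h$ a \emph{witness} for $\eta$ if $\eta(h^1)\neq\eta(h^\gamma)$. We always have $\xi(h^1)=\xi(h^\gamma)$. By \eqref{eq:limit}, it suffices to find a single witness for all $\eta\in Y$. Whether $h$ is a witness for $\eta$ depends only on the orbit of a finite restriction of $h$. So, taking a limit modulo $G$, it suffices to treat finitely many distinct $\eta_1,\dots,\eta_m\in Y$. Let $F$ be a common support.

Each $\eta_j$ has a witness. Indeed, applying $\gamma$ in some position of some operation changes the value of $\eta_j$, say from $i$ to $i'$. Substitute $x$ and $y$ for the variables so that positions $i$ and $i'$ receive different letters, and prime the letter in the position where $\gamma$ is applied. Let $r_j$ be a witness for $\eta_j$, normalised on $F$. By Lemma~\ref{lem:indep}, choose $d\in\CC^{(m)}$ with $\eta_j(d)=j$ for all $j$.

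Write $r^+=r$ and $r^-=r(y',x',y,x)$. Changing the sign swaps the two variables of both $r^1$ and $r^\gamma$, and leaves their diagonals unchanged. Consider the operations
\[
h_j=d(r_1^{\pm},\dots,r_m^{\pm}),
\]
with signs to be chosen depending on $j$. By (L2), $\eta_j(h_j^1)=\eta_j((r_j^\pm)^1)$. By Lemma~\ref{lem:comp}, $\eta_j(h_j^\gamma)=\eta_j((r_i^\pm)^\gamma)$ for an index $i$ that does not depend on the signs. If $i=j$, take all signs to be $+$. If $i\neq j$, choose the sign of $r_i$ so that the two values differ. In both cases $h_j$ is a witness for $\eta_j$.

The operations $h_1^1,\dots,h_m^1$ have a common diagonal $e$, and $h_1^\gamma,\dots,h_m^\gamma$ have a common diagonal $e'$. Since $\eta_j$ is fixed by $G$, we have $(e\eta_j)(d)=(e'\eta_j)(d)=j$. For $h=d(h_1,\dots,h_m)$, Lemma~\ref{lem:comp} now gives $\eta_j(h^1)=\eta_j(h_j^1)$ and $\eta_j(h^\gamma)=\eta_j(h_j^\gamma)$. Thus $h$ is a witness for every $\eta_j$.
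\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $S\subseteq G$ be a finite set that lies in no proper open subgroup of finite index, and let $\CU$ be as in Theorem~\ref{thm:limit}. For $\gamma\in S$, the points of $\Lambda$ moved by $\gamma$ can be split into three sets, each disjoint from its image under $\gamma$; this is the argument of Kat\v{e}tov~\cite{Katetov}. Since $\CU$ is invariant, none of the three sets is in $\CU$. So the set of fixed points of $\gamma$ is in $\CU$.

The stabiliser of any $\eta\in\Lfin$ is open and of finite index. If it contains $S$, then it equals $G$. Hence the set of $G$-fixed local homomorphisms is in $\CU$. By Lemma~\ref{lem:witness}, so is the set of those which moreover ignore every element of $S$. By Lemma~\ref{lem:ignore}, each of these has $H_\eta=G$ and is a uniformly continuous projective homomorphism. The theorem now follows from \eqref{eq:limit}, as $\CU$ is closed under finite intersections.
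\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
The system $\Sigma$ is non-trivial. Indeed, under any assignment of projections, the two arguments of $t_\mu$ on the right-hand side become $\mu_i$ and $\mu_j$ for some $i\neq j$ independent of $\mu$. The identity with $\mu_i=y$ and $\mu_j=x$ then fails. By Fact~\ref{fct:birk}, the two alternatives exclude each other.

Suppose that $\Gamma$ does not pp-interpret all finite structures. Any $\eta\in\Lfin$ would be fixed by $G$, and hence a continuous projective homomorphism by Lemma~\ref{lem:ignore}. So $\Lambda=\Lambda_\infty$. Take $e,e'$ from Lemma~\ref{lem:separate}. By Lemma~\ref{lem:indep}, there is a binary $r$ that has value $1$ on $e\Lambda$ and value $2$ on $e'\Lambda$. Then $u=r(ex,ey)$ and $w=r(e'y,e'x)$ are twins, since every local homomorphism sends both to $1$. Take $s,e_1,e_2$ from Proposition~\ref{prop:global} and put
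\[
(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(ee_1,\,ee_2,\,e'e_2,\,e'e_1).
\]
Lemma~\ref{lem:iterate} provides the operations $t_\mu$, and Fact~\ref{fct:compact}(b) provides $\alpha_\mu$ and $\beta_\mu$.
\end{proof}

\section{Automatic Continuity}\label{sec:auto}

We first pass from an arbitrary structure to its core. The maps $f\mapsto f^\flat$ and $g\mapsto g^\sharp$ below are the usual reflections of~\cite{Wonderland}. They do not preserve composition in general.

\begin{lemma}\label{lem:core}
Let $\Gamma_0$ be $\omega$-categorical with model-complete core $\Gamma$, and let $h\colon\Gamma_0\to\Gamma$ and $i\colon\Gamma\to\Gamma_0$ be homomorphisms. For $f\in\Pol(\Gamma_0)$ put $f^\flat=hf(ix_1,\dots,ix_k)$. Then every projective homomorphism $\xi_0$ of $\Pol(\Gamma_0)$ has the form $f\mapsto\xi(f^\flat)$ for a projective homomorphism $\xi$ of $\Pol(\Gamma)$.
\end{lemma}

\begin{proof}
Let $G=\Aut(\Gamma)$ and $\varepsilon=hi\in\Gbar$. For $g\in\Pol(\Gamma)$ put $g^\sharp=ig(hx_1,\dots,hx_k)$ and $\xi(g)=\xi_0(g^\sharp)$. The operation $(f^\flat)^\sharp$ arises from $f$ by composing with the unary operation $ih$, so $\xi(f^\flat)=\xi_0(f)$. Likewise $\xi(\pi^k_j)=j$. From $g^\sharp(g_1^\sharp,\dots,g_k^\sharp)=(g(\varepsilon g_1,\dots,\varepsilon g_k))^\sharp$ we get
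\begin{equation}\label{eq:eps}
\xi\bigl(g(\varepsilon g_1,\dots,\varepsilon g_k)\bigr)=\xi(g_{\xi(g)}).
\end{equation}
If $g\approx g'$, then $e\varepsilon g=e'\varepsilon g'$ for some $e,e'\in\Gbar$, and so $\xi(g)=\xi(g')$ by the unary case of \eqref{eq:eps}.

Given $g$, choose $\alpha_n\in G$ such that $\alpha_n\varepsilon$ is the identity on $F_n$. Let $g^*$ be a limit modulo $G$ of the operations $g(\alpha_nx_1,\dots,\alpha_nx_k)$. Then $g\approx g^*(\varepsilon x_1,\dots,\varepsilon x_k)$. By \eqref{eq:eps}, $\xi(g(g_1,\dots,g_k))=\xi(g_{\xi(g^*)})$ for all $g_1,\dots,g_k$. Taking projections for the $g_j$ shows $\xi(g^*)=\xi(g)$. So $\xi$ preserves composition.
\end{proof}

\begin{cor}\label{cor:finite}
Let $\Gamma_0$ be $\omega$-categorical, and suppose that $\Lfin$ is finite for its model-complete core. Then $\Pol(\Gamma_0)$ has finitely many projective homomorphisms, all of them uniformly continuous.
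\end{cor}

\begin{proof}
The ultrafilter of Theorem~\ref{thm:limit} contains a finite set, so it is principal. Every projective homomorphism of the polymorphism clone of the core is therefore an element of $\Lfin$, and is uniformly continuous by (L1). Now apply Lemma~\ref{lem:core}.
\end{proof}

The next lemma adapts the argument by which Bulatov and Jeavons~\cite{BJ} eliminate powers for finite idempotent algebras. Orbits take the place of single elements.

\begin{lemma}\label{lem:finorb}
Let $\Gamma$ be an $\omega$-categorical model-complete core and $l\geq2$. Suppose that two tuples lie in the same orbit whenever all their corresponding $l$-subtuples, repetitions allowed, do. Then $G$ has finitely many orbits on $\Lambda$. In particular, $\Lfin$ is finite.
\end{lemma}

\begin{proof}
Let $\eta\in\Lambda_F$. For binary $f,g$, let $\CJ(f,g)$ be the set of all $l$-tuples $J$ of elements of $F^2$ with $f(J)\equiv g(J)$. Choose $f,g$ with $\eta(f)=1$ and $\eta(g)=2$ such that $\CJ(f,g)$ is maximal, and normalise them on $F$. By (L1) and the hypothesis, some $J$ is not in $\CJ(f,g)$. Put $a=f(J)$ and $b=g(J)$.

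We claim that for binary $h$, the orbit of $h(a,b)$ determines $\eta(h)$. Otherwise there are $h,h'$ with $\eta(h)=1$, $\eta(h')=2$, and $h(a,b)\equiv h'(a,b)$. By (L2), the operations $h(f,g)$ and $h'(f,g)$ have values $1$ and $2$. The set $\CJ(h(f,g),h'(f,g))$ contains $J$. It also contains $\CJ(f,g)$, because orbits are subalgebras. This contradicts maximality.

So there is a $G$-invariant set $X\subseteq D^l$ such that $\eta(h)=1$ if and only if $h(a,b)\in X$. The triple $(a,b,X)$ determines $\eta$, and $(\alpha a,\alpha b,X)$ determines $\alpha\eta$ in the same way. There are only finitely many orbits of such triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
We first recall why the core of a homogeneous $\omega$-categorical structure is homogeneous. With $h$ and $i$ as in Lemma~\ref{lem:core}, the map $hi$ is an embedding, hence so is $i$. If tuples $a,b$ of the core have the same quantifier-free type, then $\alpha i(a)=i(b)$ for some automorphism $\alpha$ of the original structure. Both $h\alpha i$ and $hi$ are endomorphisms of the core, so $a\equiv h\alpha i(a)=hi(b)\equiv b$.

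In both cases of the theorem, the core therefore has the same automorphisms as a homogeneous structure in a finite relational language. It satisfies the hypothesis of Lemma~\ref{lem:finorb} for any $l\geq2$ that bounds the arities of this language. Corollary~\ref{cor:finite} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Items (i), (ii), and (v) are equivalent by~\cite{TopoBirk}. Items (iii) and (iv) are equivalent by Birkhoff's theorem~\cite{Birkhoff}. Trivially (ii) implies (iii), and Theorems~\ref{thm:density} and~\ref{thm:auto} give the converse.
\end{proof}

\section{The Hypotheses are Needed}\label{sec:sharp}

\begin{prop}\label{prop:sharp}
In each of the following classes there is an $\omega$-categorical structure whose polymorphism clone has a projective homomorphism, but no continuous one:
\begin{enumerate}[label=\textup{(\alph*)}]
\item model-complete cores;
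\item structures whose automorphism group has no proper open subgroup of finite index.
\end{enumerate}
\end{prop}

We use the construction of Cherlin and Hrushovski in the way it is used in~\cite{BPP}. Let $B=\{0,1\}^2$. Let $\Delta$, with domain $D$, be the Fra\"iss\'e limit of all finite sets in which every injective tuple $a$ of positive length carries a colour $\col(a)\in B$. It is $\omega$-categorical.

Consider sequences $\tau=(\tau_n)_{n\geq1}$ of operations on $B$ of a common arity, composed level by level and carrying the product topology. Let $\CW$ be a closed clone of such sequences. An operation $f\colon D^k\to D$ has \emph{type} $\tau$ if, for all $n$ and all injective $n$-tuples $a_1,\dots,a_k$, the tuple $f(a_1,\dots,a_k)$ is injective and has colour $\tau_n(\col a_1,\dots,\col a_k)$. The operations with a type in $\CW$ form a clone $\CC(\CW)$ containing $\Aut(\Delta)$. It is closed, because $\CW$ is compact in each arity. So it is the polymorphism clone of an $\omega$-categorical structure.

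\begin{lemma}\label{lem:encode}
If $\CW$ has a projective homomorphism, then so does $\CC(\CW)$. If $\CC(\CW)$ has a continuous projective homomorphism, then so does $\CW$.
\end{lemma}

\begin{proof}
The first statement holds because assigning types is a clone homomorphism. For the second, give all non-injective tuples over $D$ the colour $(0,0)$. For $k$-ary $\tau\in\CW$, colour each injective $n$-tuple over $D^k$, with component tuples $a_1,\dots,a_k$, by $\tau_n(\col a_1,\dots,\col a_k)$. Let $f_\tau$ be an embedding of this coloured structure into $\Delta$. It has type $\tau$. By homogeneity, $f_\tau(f_{\rho_1},\dots,f_{\rho_k})\approx f_{\tau(\rho_1,\dots,\rho_k)}$ and $f_{\pi^2_2}(x,y)\approx f_{\pi^2_1}(y,x)$.

Let $\xi$ be a continuous projective homomorphism and put $\zeta(\tau)=\xi(f_\tau)$. Then $\zeta$ preserves composition and $\zeta(\pi^2_1)\neq\zeta(\pi^2_2)$. Composing $\pi_i^k$ with $\pi_1^2$ in position $i$ and $\pi^2_2$ elsewhere shows $\zeta(\pi^k_i)=i$. Finally, the orbit of a finite restriction of $f_\tau$ depends on only finitely many levels of $\tau$, so $\zeta$ is continuous.
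\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Let $\ell_1,\ell_2,\dots$ be the non-zero continuous linear functionals on $V=\BF_2^{\BN}$. Take a set $S\subseteq[k]$ of odd size, a vector $\nu\in V$, and arbitrary maps $c_n\colon\BF_2^k\to[k]$. These data define $\tau=(S,\nu,c)$ by
\[
\tau_n\bigl((\sigma_1,\delta_1),\dots,(\sigma_k,\delta_k)\bigr)=\Bigl(\ell_n(\nu)+\sum_{i\in S}\sigma_i,\ \delta_{c_n(\sigma_1,\dots,\sigma_k)}\Bigr).
\]
Such sequences form a closed clone $\CW$. A unary type just shifts the colours by some $\nu$. The shifted structure is again isomorphic to $\Delta$, so the type is realised by a permutation $\alpha$ with $\alpha,\alpha^{-1}\in\CC(\CW)$. For any $e$ of the same type, $\alpha^{-1}e$ is a self-embedding of $\Delta$. Hence $\CC(\CW)$ is the polymorphism clone of a model-complete core.

Any finitely many vectors of $V$ are annihilated by a common $\ell_n$. So there is an ultrafilter $\CV$ containing all the sets $\{n\mid\ell_n(\nu)=0\}$. The map $(S,\nu,c)\mapsto\lim_{\CV}c_n(0,\dots,0)$ is a projective homomorphism of $\CW$, since each $\tau$ preserves the condition $\sigma=0$ on $\CV$-almost all levels.

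Suppose that $\zeta$ is a continuous projective homomorphism of $\CW$. For a set $Y$ of levels, let $\tau_Y=(\{1\},0,c)$ be binary, with $c_n$ constantly $2$ for $n\in Y$ and constantly $1$ otherwise. Fix $n$. For $j\in\BF_2$, let $\rho^j$ be like $\tau_\emptyset=\pi^2_1$, except that $c_n(\sigma_1,\sigma_2)=2$ when $\sigma_1=j$. If $\gamma$ is a shift with $\ell_n(\nu)=1$, then
\[
\rho^1=\gamma\rho^0(\gamma x,y),\qquad \rho^0(x,\rho^1(x,y))=x,\qquad \rho^0(\rho^1(x,y),y)=\tau_{\{n\}}.
\]
The first identity gives $\zeta(\rho^0)=\zeta(\rho^1)$, the second shows that this value is $1$, and the third gives $\zeta(\tau_{\{n\}})=1$. Since $\tau_Y(\tau_{Y'}(x,y),y)=\tau_{Y\cup Y'}$, we have $\zeta(\tau_Y)=1$ for all finite $Y$. By continuity, $\zeta(\tau_{\BN})=1$.

Every binary $\tau=(\{1\},0,c)$ satisfies $\tau_{\BN}(\tau(x,y),x)=x$, so $\zeta(\tau)=1$. For any ternary $m=(\{1,2,3\},0,c)$, this applies to each of $m(x,y,y)$, $m(y,x,y)$, and $m(y,y,x)$. But only one of these three can have value $1$. Lemma~\ref{lem:encode} finishes the proof of (a).

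(b) Let $\CW$ consist of the projections together with all $\tau$ of the following kind. On every level, each of the two output bits is a copy of an input bit. On all levels but at most one, both output bits are copies of the same input bit. This is a closed clone. For a non-principal ultrafilter $\CV$, send $\tau$ to the argument that its first output bit reads on $\CV$-almost all levels. This is a projective homomorphism, because on almost all levels both output bits read the same argument.

Suppose that $\zeta$ is a continuous projective homomorphism. Let $\tau_Y$ copy into both output bits the first bit of $y$ on the levels in $Y$, and the first bit of $x$ on the others. Then $\zeta(\tau_\emptyset)=1$ and $\zeta(\tau_\BN)=2$. Let $\rho$ be like $\tau_\emptyset$, except that on level $n$ its second output bit is the first bit of $y$. Both $\tau_\emptyset$ and $\tau_{\{n\}}$ arise from $\rho$ by applying a unary element of $\CW$, so $\zeta(\tau_{\{n\}})=1$. As in (a), this forces $\zeta(\tau_\BN)=1$, a contradiction.

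The only invertible unary element of $\CW$ is the identity, so the automorphism group of the resulting structure is $G=\Aut(\Delta)$. Let $H$ be an open normal subgroup, say $H\supseteq G_F$, and let $\alpha\in G$. There is a copy $F'$ of $F$, disjoint from $F\cup\alpha(F)$, such that all injective tuples from $F\cup\alpha(F)\cup F'$ meeting both $F'$ and $F\cup\alpha(F)$ have colour $(0,0)$. By homogeneity, $\alpha\in G_{F'}G_F\subseteq H$. So $H=G$. Every open subgroup of finite index contains an open normal subgroup, and therefore equals $G$.
\end{proof}

\begin{Rem}
Density cannot be improved to automatic continuity in Theorem~\ref{thm:density}. Let $\CW$ consist of all sequences of projections, which is essentially the example of~\cite{BPP}. Then $\CC(\CW)$ belongs to a model-complete core with automorphism group $\Aut(\Delta)$. Every non-principal ultrafilter on the set of levels gives a discontinuous projective homomorphism.
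\end{Rem}

\end{document}
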